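\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sN}{\mathcal N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\locus}{locus}

\begin{document}

\title{Contact Fano varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Every complex contact Fano manifold is the adjoint variety of a simple
Lie algebra. This algebraic form of the LeBrun--Salamon conjecture
\cite{LS94} was recently proved in \cite{OAI26} and \cite{HLW26b}; see
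also \cite{HLW26a} and the account in \cite{Fu26}. The proofs rest on
Kebekus' work on contact lines \cite{Keb01a}, \cite{Keb01b},
\cite{Keb05}, and in particular on the tangent map
$$
\tau_x : H_x \to \P(F_x),
$$
which sends a line through $x$ to its direction in the contact
hyperplane. They use characteristic zero at every stage. Generic
smoothness is applied to lines, to pairs of tangent lines, to the
secants of $\tau_x(H_x)$ and to finite covers, and at the end vector
fields are integrated to a group action.

In this paper we extend the classification to all odd characteristics,
assuming only the first of these instances of generic smoothness.

\begin{thm}\label{thm:main}
  Let $X$ be a smooth projective variety of dimension $2n+1\geq 3$
  over an algebraically closed field of characteristic $p>2$. Let
  $F\subset T_X$ be a contact structure such that $L=T_X/F$ is ample.
  Then the following are equivalent.
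  \begin{enumerate}
  \item $X$ is an adjoint variety, with its natural distribution $F$.
  \item Every line through a general point of $X$ is free.
  \item Either $X$ contains no line, or the tangent directions of the
    lines through a general point $x$ span $F_x$.
  \item $X$ contains a very free conic.
  \item The pair $(X,F)$ lifts to characteristic zero.
  \item $H^2(X,L)=0$.
  \end{enumerate}
\end{thm}

Lines and conics are rational curves of $L$-degree one and two. An
\emph{adjoint variety} is a quotient $G/P$, where $G$ is a simple
algebraic group and $P$ is the reduced normalizer of a long root
subgroup. No relation between $p$ and $n$ is required, and nothing is
assumed about the Picard number or the automorphisms of $X$. Note that
condition (3) involves no separability assumption.

\begin{cor}\label{cor:main}
  A contact Fano variety in odd characteristic is an adjoint variety
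  if it satisfies Kodaira vanishing, for instance if it is Frobenius
  split, or if it lifts modulo $p^2$ and $p\geq \dim X$. The same holds
  if $T_X$ is nef or if $L$ is very ample.
\end{cor}

We have not been able to decide whether the conditions of
theorem~\ref{thm:main} always hold, so the unconditional statement
remains open in characteristic $p$. Two steps are proved without any
hypothesis: every component of the space of lines has the expected
dimension and covers $X$ (proposition~\ref{prop:dimension}), and a
contact Fano variety without lines is a projective space
(proposition~\ref{prop:nolines}). Our proof that (2) implies (1) does
not use the complex classification. It is also valid in characteristic
zero, where (2) is automatic.

We take over the central construction of the complex proofs.
Transversal conics were introduced by Wi\'sniewski \cite{Wis00}. Their
two-point tensor, and the cancellation of its pole on broken conics,
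are due to \cite{OAI26} and \cite{HLW26a}. Descent of this tensor
along lines, which goes back to ideas of Hwang and Mok, and the use of
its quadratic term appear in \cite{OAI26} and \cite{Fu26}. In
characteristic $p$ this only descends a $p^e$-th power of the tensor,
and the known results on lines are not available. We replace them by a
rigidity lemma for chains of two lines (section~\ref{sec:chains}) and
by a study of the base locus of the tensor
(section~\ref{sec:tangent}). This reverses the usual order: the tensor
is constructed first, on a family of conics that might be inseparable,
and is then used to show that $\tau_x$ is an embedding. Very free
conics appear only at the end, together with the root subgroups of $G$
(section~\ref{sec:group}).

\section{Setup}

We work over an algebraically closed field $k$ of characteristic
$p\neq 2$, and allow $p=0$. The word ``general'' refers to a dense
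open set, and $\P(V)$ is the space of lines in $V$. Our reference for
rational curves is \cite{Kol96}. A morphism $f:\P_1\to X$ is
\emph{free} if $f^*T_X$ is globally generated, and \emph{very free} if
$f^*T_X$ is ample.

The variety $X$ is smooth, connected and projective of dimension
$2n+1\geq 3$, and comes with an exact sequence of vector bundles
$$
\begin{CD}
  0 @>>> F @>>> T_X @>{\theta}>> L @>>> 0.
\end{CD}
$$
Here $L$ is an ample line bundle, and the form $N:\Lambda^2F\to L$
given by the Lie bracket is everywhere non-degenerate. Thus
$-K_X=(n+1)L$. Degrees of curves are taken with respect to $L$.

Let $M$ be the complement of the zero section in $L^{-1}$, so that
sections of $L^m$ are functions of weight $m$ on $M$. We write $\hat
x$ for a point of $M$ over $x\in X$. The form $\theta$ is a $1$-form
of weight one on $M$. Its derivative $\omega=d\theta$ is symplectic,
and $\omega(\varepsilon,\cdot)=\theta$ for the Euler field
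$\varepsilon$. The vector fields of weight zero form a bundle $\sA$ on
$X$, with $\sA/\O_X\varepsilon=T_X$ and a perfect pairing
$\omega:\sA\otimes\sA\to L$. The preimage of $F$ is $\hat
F=\varepsilon^\perp$, and $\omega$ induces $-N$ on $F$. A section $h$
of $L$ has a Hamiltonian field $\eta_h$, the section of $\sA$ defined
by $\omega(\cdot,\eta_h)=dh$.

A \emph{line} or \emph{conic} is a morphism $\P_1\to X$ of degree one
or two. On a rational curve of degree $e$, the form $\theta$ pulls
back to a section of $\O(e-2)$. Lines are therefore tangent to $F$. A
conic is either tangent to $F$ or everywhere \emph{transversal} to it.
Lines and transversal conics are birational onto their images.

A line $g$ lifts to a map $\hat g:\A^2\setminus 0\to M$ of weight one.
Each $c\in\A^2$, seen as a constant vector field, gives a section
$$
\partial_c\in H^0\bigl(\P_1,g^*(\hat F\otimes L^{-1})\bigr).
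$$
Its value at the point $c$ itself is $\varepsilon$. The line is
immersed at a given point if and only if no $\partial_c$ with $c\neq0$
vanishes there.

Lines cannot degenerate. Up to reparametrization they form a
projective scheme $H$, and we write $H_x$ for the scheme of lines with
a marked point mapping to $x$. We will use two standard facts.

First, if $C\to B$ is a flat family of nodal projective curves over a
smooth base, then by \cite[II.1.7]{Kol96}
\begin{equation}\label{eq:dim}
  \dim_{[f]}\Hom_B(C,X\times B)\geq\chi(f^*T_X)+\dim B.
\end{equation}
In particular, all components of $H$ have dimension at least $3n-1$.

Second, let $S$ be a $\P_1$-bundle over a smooth projective curve. If
$g:S\to X$ has degree $e>0$ on the fibers and contracts a section
$\sigma$, then
\begin{equation}\label{eq:ruled}
  (g^*L)^2=-e^2\sigma^2 .
\end{equation}
Hence $\sigma^2<0$ unless $g(S)$ is a curve. If the fibers are
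immersed along $\sigma$ with constant tangent direction, then
$\sigma^2=0$. The tangent map is therefore finite on any complete
family of distinct rational curves through $x$ which are all immersed
at $x$.

\section{Chains of lines}\label{sec:chains}

Over $\mathbb C$, the dimension of $H_x$ is bounded by showing that the
lines through $x$ sweep out an isotropic subvariety; see \cite{Keb01a}
and \cite{BKK22}. Isotropy says nothing about the image of an
inseparable map, so we use intersection numbers instead. The first
lemma is a variant of a result of \cite{Keb02}.

\begin{lem}\label{lem:cusp}
  Let $\pi:U\to D$ be a $\P_1$-bundle over a projective variety, let
  $Y\subset X$ be a subvariety, and let $g:U\to Y$ have degree
  $e\in\{1,2\}$ on the fibers. If $\sigma$ is a section along which no
  fiber is immersed, then $g(\sigma)\neq Y$.
\end{lem}

\begin{proof}
  Otherwise we may replace $D$ by a subvariety for which $g\circ\sigma
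  :D\to Y$ is surjective and generically finite. Set
  $L_\sigma=(g\circ\sigma)^*L$. On the first order neighborhood of
  $\sigma$ the map $g$ factors through $\pi$, so that
  $g^*L\otimes\pi^*L_\sigma^{-1}$ is canonically trivial there. On a
  fiber with coordinate $\lambda$ centered at $\sigma$, write the
  trivializing section as $1+\gamma\lambda$ modulo $\lambda^2$. It
  extends uniquely to the $e$-th power of a linear form, namely
  $(1+\gamma\lambda/e)^e$. Thus $g^*L-\pi^*L_\sigma$ is effective.

  Since $\dim U>\dim Y$, a general point of $U$ lies on a curve $B$
  which is contracted by $g$. We find $\pi^*L_\sigma\cdot B\leq 0$. But
  $\pi(B)$ is a curve through a general point of $D$, and $L_\sigma$
  has positive degree on it.
\end{proof}

A \emph{chain} from $x$ to $y$ is a pair of lines $g_1,g_2$ with
$g_1(\infty)=x$, $g_2(\infty)=y$ and a common \emph{node}
$g_1(0)=g_2(0)$, taken up to reparametrizations that fix $0$ and
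$\infty$. We call the chain, or the pair of lines, \emph{skew} if
$N(g_1'(0),g_2'(0))\neq0$.

\begin{lem}\label{lem:rigid}
  Any two points of $X$ are joined by at most finitely many skew
  chains.
\end{lem}

\begin{proof}
  If not, complete a non-constant family of skew chains over a smooth
  projective curve $B$. We obtain two $\P_1$-bundles $S_i\to B$, each
  with a contracted section $a_i$ and another section $z_i$. The two
  $z_i$ induce the same map $z:B\to X$. Set $l=\deg z^*L$. Since the
  fibers have degree one, $z_i$ is numerically equivalent to $a_i$ plus
  $l$ fibers. Thus
  $$
  0\leq a_i\cdot z_i=a_i^2+l \quad\text{and}\quad z_i^2=a_i^2+2l\geq l.
  $$
  If $l=0$, then \eqref{eq:ruled} shows that the family is constant.
  So $l>0$. But $N$ gives a non-zero section of
  $z^*L\otimes\O_{z_1}(-z_1)\otimes\O_{z_2}(-z_2)$, a line bundle of
  degree $l-z_1^2-z_2^2\leq -l$.
\end{proof}

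\begin{prop}\label{prop:dimension}\
  \begin{enumerate}
  \item If $Y\subset X$ is any subvariety and $y\in Y$ is general,
    then the lines in $Y$ through $y$ form a family of dimension at
    most $n-1$.
  \item Every component of $H$ has dimension $3n-1$ and covers $X$.
  \item If $H\neq\emptyset$, then every non-zero effective divisor has
    positive degree on some line.
  \end{enumerate}
\end{prop}

\begin{proof}
  Suppose that the family in (1) has a component of dimension at least
  $n$. By lemma~\ref{lem:cusp} its members are immersed at $y$, so
  their directions form a subvariety of $\P(F_y)$ of dimension at least
  $n$. This subvariety lies in no isotropic subspace, and two general
  members are skew. The skew chains in $Y$ thus depend on at least
  $\dim Y+2n+2$ parameters. By lemma~\ref{lem:rigid} they depend on at
  most $2\dim Y$. This is absurd, as $\dim Y\leq 2n+1$.

  If a component $H'\subset H$ sweeps out $Y$, then (1) gives
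  $3n\leq\dim H'+1\leq\dim Y+n-1$. This shows (2).

  By (2), an effective divisor has non-negative degree on all lines.
  For (3) it is thus enough to show that lines span $N_1(X)$. By Mori's
  cone theorem \cite[III.1.2]{Kol96}, the cone of curves is spanned by
  lines and conics. Suppose that an extremal ray contains no line. Then
  the conics in this ray cannot degenerate. Those through a suitable
  point form a complete family of dimension at least $2n$, which covers
  $X$ by Bend-and-Break \cite[II.5]{Kol96}. So $X$ is the image of a
  $\P_1$-bundle with a contracted section, and has Picard number one.
  This contradicts $H\neq\emptyset$.
\end{proof}

\section{Limits of transversal conics}\label{sec:conics}

We now describe the two-point tensor of \cite{OAI26} and
\cite{HLW26a} in a form which needs no smoothness of the parameter
spaces.

Let $f:C\to X$ be a transversal conic. Then $\theta$ identifies $T_C$
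with $f^*L$. It therefore identifies $\hat C=C\times_XM$ with the
punctured cotangent bundle of $C$, and under $\hat f:\hat C\to M$ it
pulls back to the Liouville form. The tensor
$$
s=(\lambda-\mu)^2\,\partial_\lambda\otimes\partial_\mu\in
H^0(C\times C,T_C\boxtimes T_C)
$$
does not depend on the affine coordinate. We view it as a symmetric
function on $\hat C\times\hat C$. For $b\in\hat C$, the vector field
$s(\cdot,b)$ on $C$ has a double zero under $b$ and generates an action
of the additive group. Let $a\mapsto a_b(t)$ be the induced action on
$\hat C$, and set
$$
\xi(a,b)=\frac{d}{dt}\Big|_{t=0}\hat f(a_b(t)),\qquad
\xi'(a,b)=\xi(b,a).
$$
As the action preserves the Liouville form, we have
\begin{equation}\label{eq:ham}
  \theta(\xi)=s \quad\text{and}\quad
  \omega(d\hat f(v),\xi)=ds(\cdot,b)(v)\quad\text{for }v\in T_a\hat C.
\end{equation}
Two points of $C$ with images $x,y$ thus define a point $(s,\xi,\xi')$
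over $(x,y)$ in the vector bundle
$$
E=(L\boxtimes L)\oplus(\sA\boxtimes L)\oplus(L\boxtimes\sA)
$$
on $X\times X$.

Consider a transversal conic over the fraction field of a discrete
valuation ring $R$. We enlarge $R$ as needed, so that it is complete
with algebraically closed residue field. By stable reduction
\cite{AO01}, the conic extends to $f:C\to X$ over $R$, where the special
fiber is either irreducible or a union of two lines. The bundle $f^*L$
embeds $C$ in the plane, with equation
$$
Q=x_0x_2-\delta x_1^2,\qquad 0\neq\delta\in R.
$$
We call this a \emph{model}. Now $\hat C$ is the punctured cone
$\{Q=0\}$. With the parametrization $(1,\lambda,\delta\lambda^2)$, the
trivial bundle $\omega_{C/R}(1)$ is generated by $x_0\,d\lambda$. Hence
$f^*\theta=\kappa\, x_0\,d\lambda$ for some $\kappa\in R$. We set
$$
\langle a,b\rangle=a_0b_2+a_2b_0-2\delta a_1b_1,\qquad
[a,b]=\nabla Q(a)\times\nabla Q(b).
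$$

\begin{lem}\label{lem:model}
  We have $\kappa=\delta u$ with $u\in R$. If $\delta$ is not a unit,
  then $u$ is a unit if and only if the two lines of the special fiber
  are skew. Furthermore,
  \begin{gather*}
    s(a,b)=\delta u^2\langle a,b\rangle,\qquad
    \xi(a,b)=u\,d\hat f_a([a,b]),\\
    a_b(t)=a+tu\,[a,b]+t^2s(a,b)\,b.
  \end{gather*}
\end{lem}

\begin{proof}
  For the first two assertions we may assume that $\delta$ is not a
  unit. At the node, $y_1=x_0/x_1$ and $y_2=x_2/x_1$ satisfy
  $y_1y_2=\delta$, and $x_0\,d\lambda=-x_1\,dy_1/y_1$. A function has a
  unique expansion $h=h_0+\sum_{j>0}(h_jy_1^j+h_{-j}y_2^j)$. If we write
  $g\,dh$ as a multiple of $dy_1/y_1$, its constant term is
  $$
  \sum_{j>0}j\,\delta^j(g_{-j}h_j-g_jh_{-j}).
  $$
  In a local frame of $L$, write $\theta$ as a sum of such forms and
  compare constant terms. We see that $\delta$ divides $\kappa$, and that
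  the quotient reduces to a non-zero multiple of $d\theta(v_1,v_2)$,
  where $v_1,v_2$ are the derivatives of the two lines at the node.

  The formulas can be checked on the geometric generic fiber. There
  $\partial_\lambda$ is identified with $\kappa x_0$, and the points with
  parameters $\lambda$ and $\mu$ have $\langle
  a,b\rangle=\delta(\lambda-\mu)^2$. This gives $s$. The other formulas
  are invariant under $\mathrm{SO}(Q)$, so we may take $b=(0,0,1)$. Then
  $s(\cdot,b)=u\,\partial_\lambda$, the action is
  $\lambda\mapsto\lambda+ut$, and $[a,b]=(0,a_0,2\delta a_1)$.
\end{proof}

The lemma holds, with the same proof, for a smooth projective contact
scheme over a discrete valuation ring in which $2$ is invertible. So
does the following consequence.

\begin{cor}\label{cor:limit}
  On a model with two marked sections, $(s,\xi,\xi')$ has a limit in
  $E$, over a point $(x,y)$ say.
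  \begin{enumerate}
  \item If $s\neq0$ in the limit, then the special fiber is a
    transversal conic with two distinct marked points.
  \item If $s=0$ and $(\xi,\xi')\neq0$, then the special fiber is a skew
    chain from $x$ to $y$.
  \item If the special fiber is a skew chain, then $\xi$ is the value
    at $x$ of the field $\partial_c$ along the first line, for some
    $c\neq 0$ over the node.
  \end{enumerate}
\end{cor}

\begin{proof}
  Reduce the formulas to the residue field. If $\delta\neq0$, then $s=0$
  means that $u=0$ or that $a$ and $b$ are proportional, and in both
  cases $\xi=\xi'=0$. If $\delta=0$, then $s=0$ and
  $[a,b]=(0,a_0b_2-a_2b_0,0)$. This vector lies over the node. It is
  non-zero exactly when $a$ and $b$ lie over smooth points of different
  components.
\end{proof}

\begin{lem}\label{lem:smoothing}
  If $\dim H_z=n-1$, then every skew pair of lines with node $z$ is the
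  special fiber of a model of a transversal conic.
\end{lem}

\begin{proof}
  Regard $\{Q=0\}$ as a family over the $\delta$-line. By
  \eqref{eq:dim}, the relative $\Hom$-scheme has dimension at least
  $4n+4$ at the given pair. Near this point, its fiber over $\delta=0$
  has dimension at most $(2n+1)+2(n-1)+4=4n+3$. So the pair can be
  smoothed. The computation of $\kappa$ in lemma~\ref{lem:model} did not
  use transversality, and shows that $\kappa\neq0$.
\end{proof}

Let $\sC$ be an irreducible component of the open set of transversal
conics in $\Hom(\P_1,X)$, with its reduced structure. Let
$\Lambda\subset E$ be the closure of the set of points $(s,\xi,\xi')$
which come from members of $\sC$. It is irreducible and symmetric in
the two factors. Each of its points is a limit as in
corollary~\ref{cor:limit}, with generic fiber in $\sC$.

\begin{prop}\label{prop:finite}
  Two general points of $X$ are joined by a member of $\sC$, and by only
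  finitely many up to reparametrization. The map $\Lambda\to X\times X$
  is finite and surjective.
\end{prop}

\begin{proof}
  Complete a one-parameter family of members of $\sC$ through two fixed
  points $x\neq y$. By corollary~\ref{cor:limit}, $s$ is a regular
  function on the base, hence a non-zero constant, and no member
  degenerates. By Bend-and-Break the family is constant. As
  $\dim\sC\geq4n+3$, the first assertion follows.

  Choose a finite normal extension of $k(X\times X)$ over which a member
  of $\sC$ through the generic pair of points is defined. Let $W$ be the
  normalization of $X\times X$ in this field. By
  corollary~\ref{cor:limit}, the rational map
  $(s,\xi,\xi'):W\dashrightarrow E$ is regular in codimension one, hence
  regular. Its image is $\Lambda$.
\end{proof}

Since $X\times X$ is normal, the finite maps from $W$ and $\Lambda$ are
universally open. After pulling back to any irreducible variety, every
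irreducible component thus dominates the base. We use this without
further mention.

\begin{lem}\label{lem:linear}
  Let $g$ be a line, let $\hat y\in M$, and let $B$ be a component of
  the pull-back of $W$ or $\Lambda$ under $g\times y:\P_1\to X\times X$.
  Then the linear form $c\mapsto\omega(\partial_c,\xi)$ on $\A^2$ is the
  same at all points of $B$. As a section of $\O_{\P_1}(1)$, it pulls
  back to $s|_B$. The same holds in the second factor, with $\xi'$ in
  place of $\xi$.
\end{lem}

\begin{proof}
  Each $\omega(\partial_c,\xi)$ is a regular function on the complete
  curve $B$. Over the point $c$ we have
  $s=\omega(\varepsilon,\xi)=\omega(\partial_c,\xi)$.
\end{proof}

\begin{prop}\label{prop:descent}
  Assume that $X$ is simply connected and contains a line. Then $s^q$
  comes from $H^0(X\times X,L^q\boxtimes L^q)$, where $q$ is a power of
  $p$, or $q=1$ if $p=0$.
\end{prop}

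\begin{proof}
  Set $\Gamma=\Aut(W/X\times X)$. By purity of the branch locus, applied
  to the separable part of the extension, $\Gamma$ is generated by the
  elements $\gamma$ which fix some prime divisor $W_\gamma\subset W$
  pointwise. It suffices to show that $\gamma^*s=s$ for each of them.

  Apply proposition~\ref{prop:dimension} to the image of $W_\gamma$ in
  $X\times X$. After possibly exchanging the factors, we find a
  component $H'\subset H$ such that this divisor meets all curves
  $g\times y$ with $g\in H'$ and $y\in X$. Let $B$ be a component of the
  pull-back of $W$ to such a curve which meets $W_\gamma$. Then $B$ and
  $\gamma B$ have a point in common, and lemma~\ref{lem:linear} attaches
  the same linear form to both. So $\gamma^*s=s$ on $B$. The curves
  $g\times y$ cover $X\times X$, so the zero set of $\gamma^*s-s$ is all
  of $W$.
\end{proof}

In this situation the value $s(\hat x,\hat y)\in k$ is well defined.
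The restriction of $s(\cdot,\hat y)$ to a line is a linear form, and
lemma~\ref{lem:linear} computes it from the vector $\xi$ at any single
point of $\Lambda$ over that line.

\section{The image of the tangent map}\label{sec:tangent}

In this section we assume that $X$ is simply connected and contains a
line, and that all lines which meet a dense open set $X^\circ$ are
free. We will show that $\tau_x$ is an embedding for general $x$, and
that its image spans $\P(F_x)$.

\begin{lem}\label{lem:free}
  A free line is an immersion. For $x\in X^\circ$, the scheme $H_x$ is
  smooth of pure dimension $n-1$, the map $\tau_x$ is an immersion, and
  its affine tangent spaces are Lagrangian in $F_x$.
\end{lem}

\begin{proof}
  If $g$ is free, then $g^*\sA$ has no negative summand. By
  self-duality, $g^*\sA\cong\O(1)^{n+1}\oplus\O^{n+1}$, and the positive
  part is Lagrangian. The fields $\partial_c$ span a direct summand
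  $\O(1)^2$ of the positive part, which contains $\varepsilon$. So $g$ is
  an immersion, and
  $$
  g^*T_X\cong\O(2)\oplus\O(1)^{n-1}\oplus\O^{n+1},
  $$
  with positive part Lagrangian in $g^*F$. It follows that
  $\Hom(\P_1,X,0\mapsto x)$ is smooth of dimension $n+1$ at $g$. The
  image of the differential of $g\mapsto g'(0)$ is the fiber of the
  positive part at $0$, which has dimension $n$.
\end{proof}

We treat pairs of tangent lines by an idea of Kebekus and Kov\'acs
\cite{KK04}.

\begin{lem}\label{lem:dubby}
  Let a variety $D$ parametrize pairs of pointed lines which are
  immersed at the marked points, with the same image point and the same
  tangent direction. Then both families are defined on one
  $\P_1$-bundle $U\to D$ with one marked section $\sigma$, by morphisms
  $g,g':U\to X$ such that $g|_\sigma=g'|_\sigma$ and $g^*L\cong g'^*L$.
\end{lem}

\begin{proof}
  Each family, with its pull-back of $L$, is the projective bundle of
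  the direct image of $L$ with its tautological bundle. As the degree is
  one, this direct image is the bundle of fiberwise $1$-jets of $L$ at
  the marked point. That bundle depends only on the image point and the
  tangent direction.
\end{proof}

\begin{prop}\label{prop:skew}
  A general point $x\in X$ is the node of a skew pair of lines.
\end{prop}

\begin{proof}
  Suppose not. For general $x$, the image of $\tau_x$ then lies in a
  linear space $\P_{n-1}$. By lemma~\ref{lem:free}, $H_x\to\P_{n-1}$ is
  \'etale, hence an isomorphism on each component. We claim that $H_x$
  is connected.

  \subsubsection*{Proof of the claim}
  Let $S\subset X$ be the closed set of points at which some line is
  not immersed. Such lines are not free, and lie in $X\setminus
  X^\circ$. If $S$ contained a prime divisor $Y$, then the lines which
  are not immersed at a general point of $Y$ would lie in $Y$, contrary
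  to lemma~\ref{lem:cusp}. So $S$ has codimension at least two, and a
  general line $g$ avoids it \cite[II.3.7]{Kol96}.

  If the claim fails, then a second pointed line is tangent to $g$ at a
  general point. Complete these to a family over a projective curve $D$
  which dominates $\P_1$. As $g$ avoids $S$, lemma~\ref{lem:dubby}
  applies, with $U=D\times\P_1$. The map $g$ contracts the curves
  $D\times\{\lambda\}$, and so does $g'$, because $g^*L\cong g'^*L$. Both
  maps thus factor through $\P_1$. They agree on $\sigma$, which
  dominates $\P_1$. So $g=g'$, a contradiction.

  \subsubsection*{Application of the claim}
  We now have $H_x\cong\P_{n-1}$ for all $x$ in a dense open set $X'$.
  By the description of the family in terms of jets, the universal line
  over $H_x$ is the blow-up of $\P_n$ at a point. The exceptional divisor
  is contracted to $x$. We obtain a morphism $\psi:\P_n\to X$ with
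  $\psi^*L=\O(1)$, whose image is the union $\locus(H_x)$ of the lines
  through $x$.

  Every line of $\P_n$ gives a line of $X$. For $x'\in\locus(H_x)\cap
  X'$ we therefore have $\locus(H_x)\subset\locus(H_{x'})$, with equality
  since both are irreducible of dimension $n$. After a purely
  inseparable extension of $k(X)$, the assignment $x\mapsto\locus(H_x)$
  is a non-constant rational map to the Hilbert scheme. So there is a
  non-constant rational function on $X$ which is constant on the general
  member of each component of $H$. These members avoid the intersection
  of its zero and polar divisors, which has codimension two. They
  therefore miss the polar divisor, contrary to
  proposition~\ref{prop:dimension}(3).
\end{proof}

By lemma~\ref{lem:smoothing}, transversal conics exist. We fix a
component $\sC$, apply proposition~\ref{prop:descent}, and consider the
proper closed subset
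$$
\Sigma=\{y\in X\mid s(\cdot,\hat y)\equiv0\}.
$$
The next proposition is the key step. It controls lines which need not
be free.

\begin{prop}\label{prop:base}
  A line which meets $\Sigma$ is contained in $\Sigma$. Every other line
  is an immersion.
\end{prop}

\begin{proof}
  If a line $g$ is not an immersion, then some $\partial_c$ with $c\neq0$
  has a zero. Lemma~\ref{lem:linear} gives $s(\hat g(c),\hat y)=0$ for all
  $\hat y$, so that $g$ meets $\Sigma$. It remains to prove the first
  assertion.

  Let $\Sigma'$ be the constructible set of those $y\in\Sigma$ for which
  $\xi'\neq0$ at some point of $\Lambda$ over $X\times\{y\}$. If a line
  is not contained in $\Sigma$, then some $s(\hat x,\cdot)$ is a non-zero
  linear form on it. By lemma~\ref{lem:linear},
  \begin{equation}\label{eq:sigma}
    \text{a line not contained in $\Sigma$ meets $\Sigma$ only in points
      of $\Sigma'$.}
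  \end{equation}
  We must therefore show that $\Sigma'$ is empty. We claim that every
  $y\in\Sigma'$ lies on an $n$-dimensional family of lines contained in
  the closure of $\Sigma'$.

  \subsubsection*{Proof of the claim}
  For general $x$ there is a point of $\Lambda$ over $(x,y)$ with $s=0$
  and $\xi'\neq0$. By corollary~\ref{cor:limit}, it comes from a model
  whose special fiber is a skew chain $(g_1,g_2)$ from $x$ to $y$. The
  line $g_1$ is free and is not contained in $\Sigma$. We first show that
  the node $z$ lies in $\Sigma'$.

  Let $x'=g_1(\lambda)$ with $\lambda\neq0$. By changing the first marked
  section of the model we get a point of $\Lambda$ over $(x',y)$. At this
  point, $\xi$ and $\varepsilon$ span the tangent plane of $\hat g_1$.
  Since $s(\cdot,\hat y)\equiv0$, lemma~\ref{lem:linear} shows that this
  plane is orthogonal to the fields $\partial_c$ of \emph{every} line
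  through $x'$.

  Now let $\hat w\in M$ be any point with $s(\hat x',\hat w)=0$. By
  corollary~\ref{cor:limit}, the vector $\xi$ at a point of $\Lambda$
  over $(x',w)$ is zero, or is the value of some $\partial_c$ along a line
  through $x'$. It is thus orthogonal to the tangent plane of $\hat g_1$.
  By lemma~\ref{lem:linear}, $s(\cdot,\hat w)$ vanishes on all of $g_1$.

  For every $\hat w\in M$, the linear form $s(\cdot,\hat w)|_{g_1}$ is
  therefore either zero, or has no zero other than the node. In both
  cases it vanishes at the node. So $z\in\Sigma$, and $z\in\Sigma'$ by
  \eqref{eq:sigma}.

  Let $\sN$ be the space of skew chains which end at $y$ and whose first
  line is free. By lemma~\ref{lem:rigid}, $\dim\sN\leq2n+1$. The chains
  with node in $\Sigma'$ form a constructible subset, and their starting
  points are dense in $X$. This subset thus contains an open set
  $\sN^\circ\subset\sN$ of dimension $2n+1$. Forgetting the first line
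  maps $\sN$ to the $\A^1$-bundle over $H_y$ which parametrizes lines
  with a second marked point. This map is smooth of relative dimension
  $n$, because the first line is free. The image of $\sN^\circ$ is
  therefore open and of dimension $n+1$. It gives an $n$-dimensional
  family of lines through $y$ whose general points lie in $\Sigma'$.

  \subsubsection*{Application of the claim}
  Suppose that $Y$ is an irreducible component of the closure of
  $\Sigma'$, and let $y\in Y$ be general. The lines given by the claim
  are then contained in $Y$. This contradicts
  proposition~\ref{prop:dimension}(1).
\end{proof}

\begin{cor}\label{cor:embedding}
  For general $x$, the tangent map $\tau_x$ is a closed embedding.
\end{cor}

\begin{proof}
  Only injectivity is in question. Consider pairs of pointed lines in
  $X\setminus\Sigma$ with the same point and the same tangent direction.
  Let $D$ be a component of this space which dominates $X$, and apply
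  lemma~\ref{lem:dubby}. We must show that $g=g'$.

  By proposition~\ref{prop:base}, the map $g:U\to X\setminus\Sigma$ is
  proper. As $g^*L\cong g'^*L$, the map $g'$ contracts each irreducible
  component of each fiber of $g$. For general $x$, some component of
  $g^{-1}(x)$ meets $\sigma$, and $g'$ maps it to $x$. This component has
  dimension at least $\dim U-\dim X$. The closed set $\{g=g'\}$ is
  therefore all of $U$.
\end{proof}

The last step adapts the secant argument of \cite[sect.~3]{OAI26}; see
also \cite{LM07} and \cite{Buc10}.

\begin{cor}\label{cor:span}
  For general $x$, the image of $\tau_x$ spans $\P(F_x)$.
\end{cor}

\begin{proof}
  Let $Z\subset F_x\setminus0$ be the cone over the image. It is smooth
  of pure dimension $n$, with Lagrangian tangent spaces. The function
  $N(a,b)$ on $Z\times Z$ therefore vanishes to order two along the
  diagonal. As it is antisymmetric and $p\neq2$, it vanishes to order
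  three.

  Suppose that $Z$ lies in a hyperplane. Then no fiber of the map
  $(a,b)\mapsto a-b$ on $Z\times Z$ has isolated points. By
  proposition~\ref{prop:skew}, some fiber contains an irreducible curve on
  which $N(a,b)\not\equiv0$. Let $B$ be its smooth completion. The
  function $N(a,b)$ is regular on $B$ wherever $a$ is. Suppose that $a$
  has a pole of order $m$ at a point with local parameter $r$. Then $r^ma$
  and $r^mb$ are arcs in $Z$ which agree modulo $r^m$. So $r^{2m}N(a,b)$
  is divisible by $r^{3m}$, and $N(a,b)$ vanishes at this point. As $a$ is
  not constant, it has a pole. Thus $N(a,b)$ is a regular function on $B$
  with a zero, and vanishes identically. This is a contradiction.
\end{proof}

\section{The automorphisms of $X$}\label{sec:group}

We now drop the freeness assumption. We assume that $X$ is simply
connected and that the tangent directions of the lines through a general
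point $x$ span $F_x$, and we will show that $X$ is an adjoint variety.
Transversal conics exist by lemma~\ref{lem:smoothing}. The first task is
to remove the exponent in proposition~\ref{prop:descent}.

\begin{lem}\label{lem:honest}
  For every component $\sC$, the section $s$ comes from $H^0(X\times
  X,L\boxtimes L)$, and $\xi$ is the Hamiltonian field of $s(\cdot,\hat
  y)$.
\end{lem}

\begin{proof}
  Take $q$ minimal in proposition~\ref{prop:descent}, and suppose that
  $q>1$. Along a line in either factor, the function $s^q$ on $M\times M$
  is the $q$-th power of a linear form and has derivative zero. By
  assumption, $s^q$ is then killed by all vector fields in $\hat F$, in
  either factor. It is also killed by their brackets, and $\hat F+[\hat
  F,\hat F]=\sA$. So $d(s^q)=0$, and $s^q$ is the $p$-th power of a
  function on $M\times M$. This contradicts minimality.

  Lemma~\ref{lem:linear} now says that $\omega(\cdot,\xi)$ and
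  $ds(\cdot,\hat y)$ agree on all fields $\partial_c$. At a general point
  of $\Lambda$ they thus agree on $\hat F$. By \eqref{eq:ham} they also
  agree on a direction which is transversal to $\hat F$.
\end{proof}

\begin{lem}\label{lem:unramified}
  The natural map $\varphi:M\to H^0(X,L)^*$ is unramified at a general
  point $\hat x$.
\end{lem}

\begin{proof}
  We must show that the fields $\eta_h$, $h\in H^0(X,L)$, span $\sA_x$.
  Let $g$ be a line through $x$, and let $c\in\A^2$ be general. By
  assumption, some line is skew to $g$ at the point $g([c])$. Smooth this
  pair by lemma~\ref{lem:smoothing}. Corollary~\ref{cor:limit}(3) and
  lemma~\ref{lem:honest} show that the value of $\partial_c$ at $x$ is the
  value of some $\eta_h$. These vectors span $\hat F_x$. As
  $\theta(\eta_h)=h$, any $h=s(\cdot,\hat y)$ which is non-zero at $x$
  supplies the missing direction.
\end{proof}

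In characteristic $p$, vector fields need not come from a smooth group
of automorphisms. We therefore construct the automorphisms directly. Fix
a component $\sC$, and let $(\hat x,\hat y)$ be the generic point of
$M\times M$, with residue field $K$. Over $\overline K$, choose $f\in\sC$
and $a,b\in\hat C$ over $\hat x,\hat y$. We call
$$
\gamma(t)=\hat f(a_b(t))
$$
the \emph{generic conic}. Its projection to $X$ is a parametrization of
$f$ which sends $0$ to $x$ and $\infty$ to $y$.

\begin{prop}\label{prop:flow}
  The generic conic is defined over $K$. There is an algebraic family of
  actions $\Phi_{\hat y}(t)$ of the additive group on $(X,L)$,
  parametrized by $\hat y\in M$, such that
  \begin{equation}\label{eq:flow}
    \Phi_{\hat f(b)}(t)\bigl(\hat f(a)\bigr)=\hat f(a_b(t))
    \qquad\text{for all $f\in\sC$ and $a,b\in\hat C$.}
  \end{equation}
\end{prop}

\begin{proof}
  A section $h\in H^0(X,L)$ pulls back to a linear form on the cone
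  $\hat C$. Lemma~\ref{lem:model} therefore gives
  $$
  h(\gamma(t))=h(\hat x)+t\,dh(\xi)+t^2s(\hat x,\hat y)\,h(\hat y).
  $$
  By lemma~\ref{lem:honest} the coefficients lie in $K$. By
  lemma~\ref{lem:unramified}, suitable functions $h-h(\hat x)$ are local
  coordinates at the $K$-point $\hat x=\gamma(0)$. So the Taylor series of
  $\gamma$ has coefficients in $K$, and $\gamma$ is defined over $K$.

  For $h\in H^0(X,L^m)$ we now have $h(\gamma(t))\in K[t]$. Take a model
  over an extension $R$ of the local ring of a prime divisor in $M\times
  M$. Then $h\circ\hat f$ is a form with coefficients in $R$, and $a_b(t)$
  has coordinates in $R[t]$ by lemma~\ref{lem:model}. The coefficients of
  $h(\gamma(t))$ are thus regular on $M\times M$. We obtain a family of
  graded endomorphisms $h\mapsto h(\gamma(t))$ of the ring
  $\bigoplus_mH^0(X,L^m)$, parametrized by $(\hat y,t)\in M\times\A^1$.

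  The identity \eqref{eq:flow}, read on the functions $h$, holds on a
  dense set of triples $(f,a,b)$, hence for all of them. Since the pairs
  $(\hat f(a),\hat f(b))$ are dense in $M\times M$, it implies that
  $\Phi_{\hat y}(0)$ is the identity and that $\Phi_{\hat y}(t)\Phi_{\hat
    y}(t')=\Phi_{\hat y}(t+t')$.
\end{proof}

\begin{cor}\label{cor:symbol}
  The general member of $\sC$ is very free. The section $s$ vanishes to
  order two along the diagonal, with quadratic term $\theta^2$.
\end{cor}

\begin{proof}
  The generic conic gives a rational map $M\times M\dashrightarrow\sC$.
  Its composition with $f\mapsto(f(0),f(\infty))$ is the smooth projection
  to $X\times X$. For general $f$, the evaluation of $H^0(f^*T_X)$ at $0$
  and $\infty$ is therefore surjective, and $f$ is very free. It follows
  that the vectors $f'(0)$, $f\in\sC$, are dense in the total space of
  $T_X$. On each $f$, the section $s$ pulls back to
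  $(\lambda-\mu)^2\,\theta(f'(\lambda))\otimes\theta(f'(\mu))$. This
  determines the terms of order at most two along the diagonal.
\end{proof}

\begin{prop}\label{prop:adjoint}
  The variety $X$ is an adjoint variety $G/P$, and $F$ is its unique
  invariant contact structure.
\end{prop}

\begin{proof}
  The automorphisms $\Phi_{\hat y}(t)$ preserve $L$, and generate a smooth
  connected linear algebraic group $G\subset\Aut(X)$. This group permutes
  the lines, so it preserves their span $F$.

  By \eqref{eq:flow}, each member of $\sC$ lies in a single $G$-orbit. So
  there is an open orbit $O$. Let $y\in X$ be arbitrary. By
  corollary~\ref{cor:symbol}, $s(\cdot,\hat y)$ is not zero, so it is
  non-zero at some $x\in O$. By corollary~\ref{cor:limit}(1), a member of
  $\sC$ joins $x$ and $y$. Thus $O=X$. The vector fields of the actions
  $\Phi_{\hat y}$ realize all tangent directions of members of $\sC$, and
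  these span $T_X$ at a general point. The orbit map is therefore
  separable, and $X=G/P$ with $P$ a reduced parabolic subgroup. The radical
  of $G$ has a fixed point and is normal, so it acts trivially. Hence $G$ is
  semisimple.

  Choose a maximal torus in $P$, and order the roots so that the weights of
  $\mathfrak g/\mathfrak p$ are positive roots. One of them, $\varrho$ say,
  is the weight of $L$, and $F$ is the sum of the other root spaces. As $N$
  is non-degenerate, $\varrho-\alpha$ is a positive root for each weight
  $\alpha\neq\varrho$. The highest root of each simple factor of $G$ is a
  weight of $\mathfrak g/\mathfrak p$, so it must equal $\varrho$. Thus $G$
  is simple, with highest root $\varrho$. Since $\varrho$ is a character of
  $P$ and $L$ is ample, the simple roots of the Levi factor are exactly
  those orthogonal to $\varrho$. So $P$ is the reduced normalizer of the
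  root subgroup of $-\varrho$.
\end{proof}

\section{Proof of the classification}

We first dispose of the varieties without lines.

\begin{prop}\label{prop:nolines}
  If $X$ contains no line, then $X\cong\P_{2n+1}$, with the contact
  structure given by a symplectic form. This is the adjoint variety of type
  $C_{n+1}$.
\end{prop}

\begin{proof}
  By Mori's theorem \cite[II.5.14]{Kol96}, every point lies on a conic.
  Conics cannot degenerate, so those through a point form a complete
  family, all of whose components have dimension at least $2n$. Let $x$ be
  general. By lemma~\ref{lem:cusp} all conics are immersed at $x$. The
  tangent map is finite, so their directions fill $\P(T_X|_x)$.

  Let $f:\P_1\to X$ be non-constant with $f(0)=x$, and let
  $f^*T_X\to\O(m)$ be a quotient. Choose a conic whose tangent vector at
  $x$ has non-zero image in this quotient, and a point $y\neq x$ on it.
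  Let $U\to D$ be the $\P_1$-bundle over a component of the space of conics
  through $y$ which contains this conic. The map $g:U\to X$ contracts a
  section $\sigma$, and is finite and surjective over $X\setminus\{y\}$ by
  Bend-and-Break. So the chosen point of $U$ over $x$ lies on a complete
  curve $B\subset U\times_X\P_1$ which dominates $\P_1$. On $B$ we get a
  non-zero map from $T_{U/D}$ to the pull-back of $\O(m)$. Restricting to
  the fibers and to $\sigma$ shows that
  $T_{U/D}\equiv\frac12g^*L+\sigma$. This class is positive on $B$, so
  $m>0$.

  All rational curves through a general point of the Fano variety $X$ are
  thus very free. By \cite{Mor79}, in the form \cite[V.3.2]{Kol96}, this
  characterizes projective space in every characteristic. Finally,
  $L=\O(2)$, and nowhere vanishing sections of $\Omega^1(2)$ are symplectic
  forms.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
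  We show that
  $(2)\Rightarrow(3)\Rightarrow(1)\Rightarrow(6)\Rightarrow(5)
  \Rightarrow(4)\Rightarrow(2)$. The first two implications also hold for
  $p=0$.

  \subsubsection*{From lines to homogeneity}
  By proposition~\ref{prop:nolines} we may assume that $X$ contains a line.
  A Fano variety is rationally chain connected \cite[V.2.13]{Kol96}, so its
  \'etale fundamental group is finite \cite{CL03}. The universal cover
  $\tilde X$ is again contact Fano. Lines lift to $\tilde X$, so each of (2)
  and (3) holds on $X$ if and only if it holds on $\tilde X$. By
  corollary~\ref{cor:span}, (2) implies (3). If (3) holds, then $\tilde X$
  is an adjoint variety by proposition~\ref{prop:adjoint}. Kempf's vanishing
  theorem \cite[sect.~3.1]{BK05} and Riemann--Roch give
  $$
  1=\chi(\O_{\tilde X})=\deg(\tilde X/X)\cdot\chi(\O_X).
  $$
  So $X=\tilde X$, and (1) holds. Kempf's theorem also shows that (1) implies
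  (6).

  \subsubsection*{Lifting}
  Assume (6), and suppose that $(X,F)$ has been lifted to the Witt vectors
  $W_m(k)$. Locally it lifts to $W_{m+1}(k)$, because non-degeneracy is an
  open condition. Two local lifts of the contact form differ by $p^m\beta$,
  for a $1$-form $\beta$ on $X$. There is a local section $v$ of $F$ with
  $d\theta(v,\cdot)=\beta$ on $F$, and the automorphism $1+p^mv$ identifies
  the two distributions. So any two lifts are locally isomorphic.

  The automorphisms of a lift which are trivial over $W_m(k)$ are the vector
  fields on $X$ that preserve $F$. The form $\theta$ identifies their sheaf
  with $L$, as a sheaf of abelian groups; the inverse is given by
  $h\mapsto\eta_h$. The obstruction to a global lift thus lies in
  $H^2(X,L)=0$. We obtain a formal lift of $(X,F)$, and with it of the ample
  bundle $L$. Grothendieck's existence theorem gives (5).

  \subsubsection*{Reduction}
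  Assume (5), so that $(X,F)$ is the special fiber of a smooth projective
  contact scheme $\mathcal X$ over a complete discrete valuation ring of
  characteristic zero. Let $\mathcal M\to\mathcal X$ be the corresponding
  lift of $M$. The geometric generic fiber is contact Fano and satisfies (2)
  by \cite[II.3.11]{Kol96}. After a finite extension of the base, it
  therefore has a generic conic $\gamma$ which is defined over the function
  field $K$ of $\mathcal M\times\mathcal M$. This follows from
  proposition~\ref{prop:flow}, and is obvious for projective space. In both
  cases the proof of corollary~\ref{cor:symbol} shows that $s$ has quadratic
  term $\theta^2$.

  Let $R\subset K$ be the local ring of the special fiber. By
  lemma~\ref{lem:model}, $s$ is regular on $\mathcal X\times\mathcal X$. Its
  quadratic term does not vanish on the special fiber, so $s$ is a unit of
  $R$. By corollary~\ref{cor:limit}(1), $\gamma$ extends to a point of the
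  $\Hom$-scheme over some valuation ring which dominates $R$. Being defined
  over $K$, it extends over $R$. Its reduction is a rational map $M\times
  M\dashrightarrow\Hom(\P_1,X)$ which sends $(\hat x,\hat y)$ to a conic from
  $x$ to $y$. As in corollary~\ref{cor:symbol}, the general such conic is
  very free. This is (4).

  \subsubsection*{From conics to lines}
  Assume (4). The tangent vectors of the deformations of a very free conic
  are dense in $T_X$. So there is a component $\sC$ of transversal conics
  whose tangent directions span $T_X|_x$ for general $x$. Suppose that a line
  $g$ through $x$ has a quotient $g^*T_X\to\O(m)$ with $m<0$. Choose $y$ and
  a point of $\Lambda$ over $(x,y)$ at which $\xi$ has non-zero image in this
  quotient. Let $B$ be a component through this point of the pull-back of
  $\Lambda$ under $g\times y$. Then $\xi$ gives a non-zero section of a line
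  bundle of negative degree on the complete curve $B$. This is impossible,
  and (2) follows.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:main}]
  As $L=K_X+(n+2)L$, Kodaira vanishing gives (6). It holds for Frobenius
  split varieties \cite[sect.~1.2]{BK05}, and for varieties of dimension at
  most $p$ which lift to $W_2(k)$ \cite{DI87}. If $T_X$ is nef, then (2)
  holds. If $L$ is very ample, then the fields $\eta_h$ generate $T_X$, so
  that $T_X$ is nef.
\end{proof}

\begin{thebibliography}{HLW26b}

\bibitem[AO01]{AO01} D.~Abramovich and F.~Oort, \emph{Stable maps and
    Hurwitz schemes in mixed characteristics}, Contemp. Math.
  \textbf{276} (2001), 89--100.

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar, \emph{Frobenius splitting
    methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[BKK22]{BKK22} J.~Buczy\'nski, G.~Kapustka and M.~Kapustka,
  \emph{Special lines on contact manifolds}, Ann. Inst. Fourier
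  \textbf{72} (2022), 1859--1909.

\bibitem[Buc10]{Buc10} J.~Buczy\'nski, \emph{Duality and integrability on
    contact Fano manifolds}, Doc. Math. \textbf{15} (2010), 821--841.

\bibitem[CL03]{CL03} A.~Chambert-Loir, \emph{\`A propos du groupe
    fondamental des vari\'et\'es rationnellement connexes}, preprint, 2003;
  see also S\'eminaire Bourbaki, exp.~914, Ast\'erisque \textbf{294} (2004).

\bibitem[DI87]{DI87} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo
    $p^2$ et d\'ecomposition du complexe de de~Rham}, Invent. Math.
  \textbf{89} (1987), 247--270.

\bibitem[Fu26]{Fu26} B.~Fu, \emph{The classification of Fano contact
    manifolds revisited}, arXiv:2611.01423.

\bibitem[HLW26a]{HLW26a} Z.~Hu, K.~Liu and X.~Wan, \emph{Transverse rational
    curves and the LeBrun--Salamon conjecture}, arXiv:2610.10410.

\bibitem[HLW26b]{HLW26b} Z.~Hu, K.~Liu and X.~Wan, \emph{Transverse rational
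    curves and the homogeneity of contact Fano manifolds}, arXiv:2610.38736.

\bibitem[Keb01a]{Keb01a} S.~Kebekus, \emph{Lines on contact manifolds},
  J. reine angew. Math. \textbf{539} (2001), 167--177.

\bibitem[Keb01b]{Keb01b} S.~Kebekus, \emph{Lines on contact manifolds II},
  arXiv:math/0103208.

\bibitem[Keb02]{Keb02} S.~Kebekus, \emph{Families of singular rational
    curves}, J. Algebraic Geom. \textbf{11} (2002), 245--256.

\bibitem[Keb05]{Keb05} S.~Kebekus, \emph{Lines on complex contact manifolds
    II}, Compos. Math. \textbf{141} (2005), 227--252.

\bibitem[KK04]{KK04} S.~Kebekus and S.~Kov\'acs, \emph{Are rational curves
    determined by tangent vectors?}, Ann. Inst. Fourier \textbf{54} (2004),
  53--79.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic
    varieties}, Springer, 1996.

\bibitem[LM07]{LM07} J.~M. Landsberg and L.~Manivel, \emph{Legendrian
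    varieties}, Asian J. Math. \textbf{11} (2007), 341--359.

\bibitem[LS94]{LS94} C.~LeBrun and S.~Salamon, \emph{Strong rigidity of
    positive quaternion-K\"ahler manifolds}, Invent. Math. \textbf{118}
  (1994), 109--132.

\bibitem[Mor79]{Mor79} S.~Mori, \emph{Projective manifolds with ample
    tangent bundles}, Ann. of Math. \textbf{110} (1979), 593--606.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Contact Fano manifolds and the
    LeBrun--Salamon conjecture}, preprint, September 2026,
  \texttt{github.com/openai/math}.

\bibitem[Wi\'s00]{Wis00} J.~A. Wi\'sniewski, \emph{Lines and conics on Fano
    contact manifolds}, preprint, 2000.

\end{thebibliography}

\end{document}
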